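\documentclass[a4paper,DIV=12]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}

\title{A short proof of the flexibility criterion\\ for frameworks of triangles and parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Grasegger and Legersk\'y characterizes the continuous and the infinitesimal flexibility of walk-independent frameworks by the presence of two angle-preserving classes, and embeds the underlying graphs in Cartesian products.
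We give a short, self-contained proof.
Complex difference quotients turn every triangle and every parallelogram into the same linear equation, which handles both kinds of flexes together.
For finite graphs we obtain the theorem as stated.
For infinite graphs one implication needs a proviso that is implicit in the original argument: some finite part of the framework must start to deform at once.
We prove the theorem with this proviso and show by an example that it is false without it.
\end{abstract}

A garden trellis folds up because it is made of parallelograms, and a roof truss keeps its shape because it is made of triangles.
For a structure containing both there is a natural test.
The three bars of a triangle have to turn together, and so do two opposite bars of a parallelogram.
If these rules force all bars to turn together, the structure should be rigid.
If they do not, one can try to turn one group of bars against the rest.
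This note justifies the test by recording the turn of each bar as a complex number.

\minisec{Previous work}
Bolker and Crapo~\cite{BC} determined the rigid bracings of a square grid.
Their criterion has been carried over to braced frameworks of parallelograms, both finite~\cite{GLbracing} and infinite~\cite{DL,Power}.
Grasegger and Legersk\'y~\cite{GL}, prompted by a poster of Aiken and Gregov, allowed triangles that do not come from braces.
Their main theorem \cite[Theorem~1.8]{GL} is our subject.
A reflection-symmetric version appears in~\cite{DGL} and an application to unit-distance graphs in~\cite{DGLLN}.
We know of no proof of the whole theorem other than the original one.

Several ingredients of our proof are known.
Connelly, Shen and Smith \cite[Section~8]{CSS} describe an infinitesimal flex by the rotation rates of the edges and note that these agree on a triangle and on parallel sides of a rhombus.
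The counterpart for stretching factors belongs to the theory of Minkowski summands, which goes back to Shephard~\cite{Shephard} and Kallay~\cite{Kallay}.
In that setting Padrol and Poullot~\cite{PP} use real difference quotients and their cycle equations, also for triangles and parallelograms.
Thus the infinitesimal half of Lemma~\ref{lem:cell} is not new.
Complex edge vectors are used to study flexes in~\cite{GLS}.
The maps $\rho_r$ below, and the flex that rotates one class, are taken from~\cite{GL}.

\minisec{Our contribution}
The proof in~\cite{GL} introduces two auxiliary equivalence relations on the edges, one for each kind of flex.
The infinitesimal one requires four cases for transitivity, a computation for triangles, four further cases for parallelograms and a normalization of the flex.
We replace both relations by the single equation~\eqref{eq:cell}.
Its unknowns lie on a line for an infinitesimal flex and on a short circular arc for a continuous one, and comparing two angles finishes either case.
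For the Cartesian product, \cite{GL} proves a lemma on edge cuts and forms quotient graphs, following~\cite{KlP}.
We need neither, since the maps $\rho_r$ already serve as coordinates.
No result from the literature is used.

We also correct the statement for infinite graphs.
There, flexibility in the literal sense does not imply that there are two classes (Proposition~\ref{prop:example}).
We prove this implication for the flexes we call \emph{immediate}.
These include all non-trivial flexes of finite frameworks and all flexes to which the original argument applies.
The converse implication, the characterization of infinitesimal flexibility by the classes and the product embedding are proved for infinite graphs without any proviso.

\minisec{Structure of the paper}
After the definitions below, Section~\ref{sec:results} gives the entire proof.
Section~\ref{sec:infinite} is not needed for it and explains the proviso for infinite graphs.

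\minisec{Preliminaries}
Throughout, $G=(V,E)$ is a connected simple graph with at least one edge, finite or countably infinite, and the plane is $\CC$.
Apart from immediate flexes, the following notions are those of~\cite{GL}.

\begin{definition*}
A \emph{placement} is a map $\rho\colon V\to\CC$ that separates the two ends of each edge, and $(G,\rho)$ is then a \emph{framework}.
A cycle is \emph{degenerate} if its vertices are placed on a line.
A \emph{parallelogram placement} is an injective placement that turns all induced 4-cycles into non-degenerate parallelograms.
\end{definition*}

\begin{definition*}
A \emph{flex} is a family of placements $\rho_t$, $0\le t<\varepsilon$, with $\rho_0=\rho$, in which each vertex moves continuously and each edge keeps its length.
It is \emph{non-trivial} if no $\rho_t$ with $t>0$ is congruent to $\rho$ under an isometry of the plane.
A framework with such a flex is \emph{flexible}.
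We call a flex \emph{immediate} if, for some finite set $U\subseteq V$, there are arbitrarily small $t>0$ for which $\rho_t|_U$ is not congruent to $\rho|_U$.
\end{definition*}

If $G$ is finite, then every non-trivial flex is immediate: take $U=V$.

\begin{definition*}
A map $\varphi\colon V\to\CC$ is an \emph{infinitesimal flex} if $\varphi(v)-\varphi(u)$ is orthogonal to $\rho(v)-\rho(u)$ for each edge $uv$.
The maps $a\rho+b$ with $a\in i\RR$ and $b\in\CC$ are the \emph{trivial} ones.
If there are others, the framework is \emph{infinitesimally flexible}.
\end{definition*}

\section{Results}\label{sec:results}
We first show that a flex of either kind forces two classes.
Then we construct flexes from two classes, and finally we assemble the theorem.

\begin{definition}
The \emph{angle-preserving classes} of $G$, or \emph{classes} for short, form the finest partition of $E$ that keeps together the edges of each 3-cycle and each pair of opposite edges of a 4-cycle.
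A \emph{cell} is a 3-cycle or an induced 4-cycle.
A function on $E$ is \emph{balanced} on a 3-cycle if it is constant there, and on a 4-cycle if it agrees on opposite edges.
\end{definition}

A 4-cycle with a chord is covered by two 3-cycles with a common edge, so the cells already generate the classes.
Hence any two edges of a class are \emph{linked} by a finite chain of cells, and a function that is balanced on these cells has the same value on both edges.

\begin{definition}
For a framework $(G,\rho)$ and a map $f\colon V\to\CC$, define $Df\colon E\to\CC$ by
\[
  Df(uv)=\frac{f(v)-f(u)}{\rho(v)-\rho(u)}\,.
\]
\end{definition}

The quotient does not depend on the order of $u$ and $v$.
The operator $D$ is $\CC$-linear with $D\rho=1$, and the definitions translate as follows.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
  \item\label{D:length} The map $f$ has the same edge lengths as $\rho$ if and only if $|Df|=1$ on all edges.
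  \item\label{D:const} On a connected subgraph, $Df$ has the constant value $a$ if and only if $f-a\rho$ is constant.
  \item\label{D:inf} The map $f$ is an infinitesimal flex if and only if all values of $Df$ lie in $i\RR$.
  By~\ref{D:const}, it is then trivial if and only if $Df$ is constant.
\end{enumerate}

\begin{lemma}\label{lem:cell}
Let $\rho$ be a parallelogram placement and $C$ a cell.
There is a neighborhood $A$ of $1$ in the unit circle such that, for every $f\colon V\to\CC$, either of the following conditions makes $Df$ balanced on $C$:
\begin{enumerate}[label=\textup{(\alph*)}]
  \item the values of $Df$ on $C$ lie in $A$;
  \item the values of $Df$ on $C$ lie in $i\RR$, and $C$ is non-degenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
The edge vectors around $C$ are $x,y,-x,-y$ or $x,y,-x-y$.
Let $a,b,c,d$ be the values of $Df$ in this order, with $d:=c$ for a triangle.
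The increments of $f$ around $C$ add up to zero, so
\begin{equation}\label{eq:cell}
  (a-c)\,x=(d-b)\,y\,.
\end{equation}
We must show that both sides vanish.
If they do not, then $(a-c)/(d-b)=y/x$.
Hence the line through $a,c$ and the line through $b,d$ enclose the same angle $\alpha\in[0,\pi/2]$ as the lines $\RR x$ and $\RR y$.

Let $C$ be non-degenerate, so that $\alpha>0$.
In case~(b) both lines equal $i\RR$, a contradiction.
For case~(a) take $A=\{e^{is}:|s|<\alpha/2\}$.
Each chord of $A$ is perpendicular to the radius through a point of $A$.
So two chords enclose an angle smaller than $\alpha$, again a contradiction.

If $C$ is degenerate, then it is a triangle and $\alpha=0$.
Let $A$ be the whole circle.
The two chords are parallel and share the end $c=d$, so $a=b$.
Now \eqref{eq:cell} gives $x+y=0$, although $-x-y$ is an edge vector.
\end{proof}

\begin{proposition}\label{prop:rigid}
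Let $\rho$ be a parallelogram placement of a graph with only one class.
Then no flex is immediate.
If moreover no 3-cycle is degenerate, then all infinitesimal flexes are trivial.
\end{proposition}
\begin{proof}
Let $\rho_t$ be a flex and $U\subseteq V$ a finite set.
Choose a finite connected subgraph $H$ containing $U$ and at least one edge.
Finitely many cells link all edges of $H$.
On each edge of $G$ we have $|D\rho_t|=1$, and $D\rho_t\to1$ as $t\to0$.
By Lemma~\ref{lem:cell}(a), for all small $t$ the function $D\rho_t$ is balanced on these cells, and hence constant on $H$.
By~\ref{D:const} we then have $\rho_t=a_t\rho+b_t$ on $U$ with $|a_t|=1$, which is a congruence.

Now let $\varphi$ be an infinitesimal flex and let no 3-cycle be degenerate.
By Lemma~\ref{lem:cell}(b), $D\varphi$ is balanced on every cell and hence constant.
So $\varphi$ is trivial by~\ref{D:inf}.
\end{proof}

The opposite direction needs the hypothesis introduced in~\cite{GL}.

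\begin{definition}
A framework with a parallelogram placement $\rho$ is \emph{walk-independent} if the following holds for each class $r$.
The sum of $\rho(v)-\rho(u)$ over those steps $(u,v)$ of a walk that have $uv\in r$ depends only on where the walk starts and ends.
\end{definition}

Fix a starting vertex, and let $\rho_r(w)$ be this sum for a walk ending at $w$.
Extending the walk by one edge shows that
\begin{equation}\label{eq:indicator}
  D\rho_r=1 \ \text{ on } r\,,\qquad D\rho_r=0 \ \text{ on } E\setminus r\,.
\end{equation}

\begin{proposition}\label{prop:flex}
A walk-independent framework with at least two classes has a non-trivial immediate flex and a non-trivial infinitesimal flex.
\end{proposition}
\begin{proof}
Take a class $r$ and put
\[
  \varphi=i\rho_r\,,\qquad \rho_t=\rho+(e^{it}-1)\,\rho_r\,.
\]
By~\eqref{eq:indicator}, $D\varphi$ is $i$ on $r$ and $0$ elsewhere, so $\varphi$ is a non-trivial infinitesimal flex by~\ref{D:inf}.
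Likewise $D\rho_t$ is $e^{it}$ on $r$ and $1$ elsewhere, so $\rho_t$ is a flex by~\ref{D:length}.

As $G$ is connected, there are edges $uv\in r$ and $uw\notin r$.
Let $x$ and $y$ be their vectors, directed away from $u$.
The distance between $v$ and $w$ at time $t$ is $|e^{it}x-y|$.
Circles with the distinct centers $0$ and $y$ meet at most twice, so this distance equals $|x-y|$ for at most one $t\in(0,2\pi)$.
On a short enough interval the flex is therefore non-trivial, and it is immediate with $U=\{v,w\}$.
\end{proof}

\begin{definition}
The vertices of the \emph{Cartesian product} of graphs $Q_1,\dots,Q_\ell$ are the tuples with one vertex from each $Q_j$.
Two tuples are adjacent if they differ in exactly one coordinate and their entries there are adjacent.
The graph $G$ is a \emph{non-trivial subgraph} of the product if it has an injective homomorphism into it with no constant coordinate.
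\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem~1.8]{GL}}]\label{thm:main}
For a walk-independent framework $(G,\rho)$, finite or countably infinite, these two conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item there is a non-trivial immediate flex \textup{(}for finite $G$: the framework is flexible\textup{)};
  \item there are at least two angle-preserving classes.
\end{enumerate}
If no 3-cycle is degenerate, they are also equivalent to infinitesimal flexibility.
If there are at least $\ell$ classes, $2\le\ell<\infty$, then $G$ is a non-trivial subgraph of a Cartesian product with $\ell$ factors.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:rigid} and~\ref{prop:flex} give the equivalences.
For the last claim, choose distinct classes $r_1,\dots,r_{\ell-1}$.
Put $f_j=\rho_{r_j}$ for $j<\ell$ and $f_\ell=\rho-f_1-\dots-f_{\ell-1}$.
By~\eqref{eq:indicator}, the functions $Df_1,\dots,Df_\ell$ are the indicators of a partition of $E$ into $\ell$ non-empty sets.
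So exactly one $f_j$ changes along each edge, and no $f_j$ is constant.
Thus $(f_1,\dots,f_\ell)$ is a homomorphism into the product of the complete graphs on the sets $f_j(V)$, with no constant coordinate.
It is injective because $f_1+\dots+f_\ell=\rho$ is injective.
\end{proof}

\begin{remark}
The last claim has a converse, which for $\ell=2$ is contained in \cite[Corollary~1.14]{GL}.
Given a non-trivial subgraph of a product with $\ell$ factors, label each edge by the coordinate that changes along it.
No label occurs exactly once on a cycle.
A 4-cycle cannot read $j,j,k,k$ with $j\ne k$, since the two vertices where the label switches would agree in all coordinates.
So the labeling is balanced on all cells.
Every label occurs because $G$ is connected, and hence there are at least $\ell$ classes.
\end{remark}

\section{Infinite frameworks}\label{sec:infinite}
In \cite[Theorem~1.8]{GL}, condition~(i) is plain flexibility for infinite graphs as well.
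The proof of \cite[Proposition~1.2]{GL} relates two edges if their angle is constant on some initial time interval, which may depend on the pair.
It then infers from non-triviality that two edges are unrelated.
This step needs the flex to be immediate, since otherwise all pairs are related.
The next example shows that no other argument can close the gap.
Infinitesimally rigid but flexible infinite frameworks of other kinds were found by Kitson and Power \cite[Example~6.4]{KiP} and by Kastis and Power \cite[Section~6]{KaP}.

\begin{proposition}\label{prop:example}
There is a flexible, countably infinite, walk-independent framework that has only one class and no degenerate 3-cycle.
In particular, it is not infinitesimally flexible.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
  \coordinate[label=left:$u_{n-1}$] (a) at (-1.04,0.6);
  \coordinate[label=below:$u_n$] (b) at (0,0);
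  \coordinate[label=below right:$u_{n+1}$] (c) at (0,1.2);
  \coordinate[label=left:$w_n$] (w) at (-1.04,1.8);
  \coordinate[label=right:$v_n$] (p) at (1.04,0.6);
  \coordinate[label=right:$v_{n+1}$] (q) at (1.04,1.8);
  \fill[black!12] (c)--(q)--(w)--cycle;
  \draw[thick] (a)--(b)--(c)--(w)--cycle (b)--(p)--(q)--(c) (q)--(w);
  \foreach \x in {a,b,c,w,p,q} {\fill (\x) circle (1.5pt);}
\end{tikzpicture}
\caption{A schematic view of the rhombus $R_n$, the triangle $T_n$ and one square of the ladder.}
\label{fig:block}
\end{figure}

\begin{proof}
\emph{The graph.}
Take the ladder with rails $u_0u_1u_2\dots$ and $v_0v_1v_2\dots$ and rungs $u_nv_n$.
For each $n\ge1$ add a vertex $w_n$ adjacent to $u_{n-1}$, $u_{n+1}$ and $v_{n+1}$.
The added vertices are pairwise non-adjacent, and any two have at most one common neighbor.
So a 3- or 4-cycle contains at most one of them.
It follows that the only such cycles are the squares of the ladder and
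\[
  R_n=(u_{n-1},u_n,u_{n+1},w_n)\,,\qquad T_n=(u_{n+1},v_{n+1},w_n)\,,
\]
see Figure~\ref{fig:block}.
The squares put all rungs in one class.
For every $n\ge1$ this class contains the edges of $T_n$, and then $u_{n-1}u_n$, which is opposite to $u_{n+1}w_n$ in $R_n$.
Each remaining edge is opposite to an edge of the $u$-rail.
So there is only one class.

\emph{The placement.}
Choose $t_n\in(\frac1{n+1},\frac1n)$ one after another so that $1,e^{it_1},e^{it_2},\dots$ are linearly independent over $\QQ$.
Each step excludes only countably many values.
For $0\le t<1$ let $z_n(t)=(-1)^ne^{i\max(t,t_n)}$ and
\[
  \rho_t(u_n)=\sum_{k=1}^n z_k(t)\,,\qquad
  \rho_t(v_n)=\rho_t(u_n)+1\,,\qquad
  \rho_t(w_n)=\rho_t(u_{n+1})-z_n(0)\,.
\]
The map $\rho=\rho_0$ sends distinct vertices to the sums of distinct finite subsets of $\{1,z_1(0),z_2(0),\dots\}$, so it is injective.
Any two of these numbers are linearly independent over $\RR$.
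The squares of the ladder are parallelograms with sides $1$ and $z_n(0)$.
The cycle $R_n$ is a rhombus with sides $z_n(0)$ and $z_{n+1}(0)$, and $T_n$ has the sides $1$ and $-z_n(0)$ at $u_{n+1}$.
None of them is degenerate.
Walk-independence holds because, with only one class, the sum along a walk telescopes.

\emph{The flex.}
The edges of the ladder always have length $1$, and each $T_n$ is merely translated.
For the remaining edges,
\[
  \rho_t(w_n)-\rho_t(u_{n-1})=z_n(t)+z_{n+1}(t)-z_n(0)=
  \begin{cases}
    z_{n+1}(t) & \text{if } t\le t_n\,,\\
    -z_n(0) & \text{if } t\ge t_n\,,
  \end{cases}
\]
which has length $1$ as well.
So $\rho_t$ is a flex.
Given $t>0$, pick $n$ with $t_n\le t$.
Then $\rho_t$ sends the non-adjacent vertices $u_{n-1}$ and $u_{n+1}$ to the same point, so it is not congruent to the injective map $\rho$.
Finally, all infinitesimal flexes are trivial by Proposition~\ref{prop:rigid}.
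\end{proof}

The ladder folds like a carpenter's rule, beginning at its infinite end.
No topology on placements is named in~\cite{GL}, and our definition of a flex uses the product topology, as in~\cite{DL}.
The example works for the topology of uniform convergence too.
Indeed, the moving terms of $z_1(t)+\dots+z_n(t)$ are consecutive and cancel in pairs, so no vertex moves faster than with speed~$1$.

The flex above is not analytic, and it flattens infinitely many parallelograms.
Every counterexample has both features.

\begin{proposition}\label{prop:tame}
Let $\rho$ be a parallelogram placement with a non-trivial flex $\rho_t$.
Suppose that each vertex moves real analytically, or that only finitely many induced 4-cycles ever become degenerate.
Then there are at least two classes.
\end{proposition}
\begin{proof}
In the second case, shorten the flex so that no induced 4-cycle becomes degenerate.
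For a cell $C$, let $I_C$ be the set of times at which $D\rho_t$ is balanced on $C$.
It is closed in $[0,\varepsilon)$ and contains an initial interval by Lemma~\ref{lem:cell}(a).
In the analytic case the identity theorem gives $I_C=[0,\varepsilon)$.
In the second case let $s\in I_C$.
Then $\rho_s$ is a parallelogram placement of $C$.
Lemma~\ref{lem:cell}(a), applied to $(C,\rho_s)$, shows that $D\rho_t/D\rho_s$ is balanced on $C$ for $t$ near $s$, and hence so is $D\rho_t$.
Thus $I_C$ is also open, and again $I_C=[0,\varepsilon)$.

So $D\rho_t$ is constant on each class at all times.
With only one class, \ref{D:length} and~\ref{D:const} would make every $\rho_t$ congruent to $\rho$.
\end{proof}

The flex in Proposition~\ref{prop:flex} is analytic.
Hence, if flexes are required to be analytic, Theorem~\ref{thm:main} holds for infinite graphs with the word ``immediate'' deleted.

\end{document}
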